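# Sharp boundary behaviour for the singular Lane–Emden–Fowler equation in arbitrary Lipschitz and NTA domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor and at every point, the solution of $-\Delta u=u^{-\gamma}$ with zero boundary values. The result holds for every $\gamma>0$ and every Lipschitz or NTA domain. If $G$ is the Green function, $h=\min\{1,G(\cdot,x_0)\}$, and $\delta$ is the distance to the boundary, then
$$u(x)\approx\inf_{t>0}\Big\{t\,h(x)+\int_\Omega \frac{G(x,y)\,dy}{\big(t\,h(y)+\delta(y)^{2/(1+\gamma)}\big)^{\gamma}}\Big\}.$$
The theorem also covers weights, more general nonlinearities, and unbounded domains, where it gives a necessary and sufficient condition for existence. We deduce a Wiener-type criterion that decides at which boundary points quotients of solutions are continuous. We also obtain the sharp growth rate in every critical Lipschitz cone, where a continuum of new logarithmic exponents appears.

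## 1. Introduction

### 1.1 Previous results

Consider
$$-\Delta u=f\,u^{-\gamma},\quad u>0\ \text{ in }\Omega\subset\mathbb R^n,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}$$
where $n\ge2$, $\gamma>0$, and $f$ lies between two positive constants. Put $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and $\alpha=2/(1+\gamma)$. The basic question is how fast $u$ vanishes at the boundary.

For smooth bounded domains the answer is due to Crandall–Rabinowitz–Tartar [CRT], Lazer–McKenna [LM] and Gui–Lin [GL]. Near the boundary, $u$ is comparable to $\delta$, $\delta|\log\delta|^{1/2}$ or $\delta^\alpha$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$.

The best results I know for nonsmooth domains rest on cones. Let $\phi$ be the degree of the positive homogeneous harmonic function vanishing on the boundary of a cone. The cone is *critical* if $\phi=\alpha$. Write $L=\log(1/r)$, where $r$ is the distance to the vertex.

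* Guo, Li and Zhang [GLZ1] compare a Lipschitz domain with inner and outer cones. In a noncritical cone the growth rate is $r^{\min(\alpha,\phi)}$. In a critical cone it lies between $r^\alpha L^{1/(1+\gamma)}$ and $r^\alpha L$, and the lower bound is sharp under an extra hypothesis. They also prove that quotients of solutions are bounded but can be discontinuous, and they give sufficient conditions for continuity.
* Wu and Zhang [WZ] settle critical epigraphical cones that are $C^{1,1}$ away from the vertex. The factor multiplying $r^\alpha$ is $L^{1/(1+\gamma)}$, $(L\log L)^{1/3}$ or $L^{(\gamma-1)/(\gamma+1)}$, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$.
* Hu, Long, Tao, Wu and Zou [HLTWZ] obtain sharp estimates in planar domains that are $C^2$ except at one corner.
* Global solutions are classified in the half-space by Montoro, Muglia and Sciunzi [MMS], and in Lipschitz epigraphical cones in [GLZ2]. They exist exactly when $\phi>\alpha$.

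In general domains, Grigor'yan and Verbitsky [GV] give one-sided estimates. Verbitsky [V] gives two-sided estimates in uniform domains for right-hand sides $u^p$ with $0<p<1$.

A Lipschitz domain need not have tangent cones, and it can pass between the regimes $\phi<\alpha$ and $\phi>\alpha$ at infinitely many places and scales. To my knowledge, there was no value of $\gamma$ for which matching bounds were known in all Lipschitz domains. We prove such bounds for every $\gamma$.

### 1.2 The main theorem

Throughout, $\Omega$ is an NTA domain in the sense of Jerison and Kenig [JK]: it satisfies the interior and exterior corkscrew conditions and the Harnack chain condition. If $\Omega$ is unbounded, these are required at all scales. Bounded Lipschitz domains, Lipschitz epigraphs and the von Koch snowflake are examples.

Let $G$ be the Green function of $-\Delta$ in $\Omega$. We fix a reference function $h$ as follows.

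* If $\Omega$ is bounded, $h=\min\{1,G(\cdot,x_0)\}$ for a fixed $x_0\in\Omega$.
* If $\Omega$ is unbounded, $h$ is a positive harmonic function vanishing on $\partial\Omega$. It exists and is unique up to a constant factor [KT].

In both cases $h$ is continuous and superharmonic, and it is harmonic near $\partial\Omega$. The Martin kernel $K(x,y)=G(x,y)/h(x)$ extends continuously to $x\in\partial\Omega$.

We treat the more general equation
$$-\Delta u=f\,g(u),\qquad \Lambda^{-1}\delta^{-b}\le f\le\Lambda\delta^{-b},\qquad b<2. \tag{1.2}$$
Here $f$ is measurable, $g:(0,\infty)\to(0,\infty)$ is nonincreasing, and $s^\gamma g(s)$ is nondecreasing for some $\gamma>0$. Solutions and supersolutions are positive continuous functions, and the equation is understood in distributions. The *model case* is $b=0$, $g(s)=s^{-\gamma}$.

Define $\psi(r)>0$ by $\psi(r)=r^{2-b}g(\psi(r))$. In the model case $\psi(r)=r^\alpha$. For $t>0$ and $x\in\overline\Omega$ put
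$$\sigma_t=\delta^{-b}g\big(th+\psi(\delta)\big),\qquad W_t(x)=\int_\Omega K(x,y)\sigma_t(y)\,dy,\qquad W=W_1 .$$
These quantities are computed from the Green function alone; no nonlinear equation has to be solved in $\Omega$.

**Theorem 1.**

**(a)** *Equation (1.2) has a solution in $\Omega$, with no boundary condition imposed, if and only if $W(x)<\infty$ for some $x\in\Omega$. This always holds if $\Omega$ is bounded.*

**(b)** *In that case there is a least solution $u$. It vanishes continuously on $\partial\Omega$, and for every $x\in\Omega$,*
$$C^{-1}u(x)\le\inf_{t>0}\Big\{t\,h(x)+\int_\Omega G(x,y)\sigma_t(y)\,dy\Big\}\le C\,u(x), \tag{1.3}$$
*where $C$ depends only on $\Omega,x_0,\gamma,b,\Lambda$.*

**(c)** *If $\Omega$ is bounded, $u$ is the only solution vanishing on $\partial\Omega$. If $\Omega$ is unbounded, these solutions form a family $(u_a)_{a\ge0}$, determined by $u_a=ah+G(fg(u_a))$. They satisfy $\max\{u,ah\}\le u_a\le u+ah$.*

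Equivalently, $u(x)$ is comparable to $t\,h(x)$, where $t$ is the unique root of the scalar equation $t=W_t(x)$.

### 1.3 A Wiener criterion for quotients

A *local solution at* $\xi\in\partial\Omega$ is a solution of (1.2) in some $\Omega\cap B(\xi,r)$ that vanishes continuously on $\partial\Omega\cap B(\xi,r)$.

**Theorem 2.** *Let $\Omega$ be bounded and $\xi\in\partial\Omega$. Every local solution at $\xi$ is comparable to $u$ near $\xi$. Moreover:*

**(a)** *If $W(\xi)=\infty$, then $v/h\to\infty$ and $v/w\to1$ at $\xi$ for all local solutions $v,w$.*

**(b)** *If $W(\xi)<\infty$, then for every local solution $v$, the quotient $v/h$ has a finite positive nontangential limit at $\xi$. Arbitrarily large limits occur.*

**(c)** *All quotients $v/w$ of local solutions have a limit at $\xi$ if and only if $\lim_{\Omega\ni x\to\xi}W(x)=W(\xi)$ in $[0,\infty]$.*

### 1.4 Explicit consequences in the model case

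We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. Put $D=4\operatorname{diam}\Omega\in(0,\infty]$. For $x\in\overline\Omega$ let
$$H(x,r)=\sup_{\Omega\cap B(x,r)}h,\qquad I(x)=\int_{\delta(x)}^D\frac{r\,dr}{H(x,r)^{1+\gamma}} .$$

**Corollary 3.**

**(a)** *For every $\gamma>0$ we have $u\gtrsim h\,I^{1/(1+\gamma)}$. If $\gamma\le1$, then*
$$u\approx h\,I^{1/(1+\gamma)}. \tag{1.4}$$

**(b)** *If $\gamma\le1$, then for each $x\in\overline\Omega$, $W(x)<\infty$ if and only if $I(x)<\infty$.*

**(c)** *Let $\Omega$ be bounded and $\gamma>0$. Then $u\approx\delta^\alpha$ if and only if, for some $\varepsilon>0$,*
$$H(\xi,s)\lesssim (s/r)^{\alpha+\varepsilon}H(\xi,r)\qquad(\xi\in\partial\Omega,\ 0<s\le r\le\operatorname{diam}\Omega).$$

**Corollary 4.** *Let $\Omega$ be bounded. The set $\{\xi\in\partial\Omega:W(\xi)<\infty\}$ has zero $(n-2+\alpha)$-dimensional Hausdorff measure. If $\gamma\ge1$, it is exactly the set of points at which some quotient of local solutions has no limit.*

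This answers the two questions on quotients raised in [GLZ1]; see §6.3. In particular, continuity of quotients at a $C^1$ boundary, proved there for $\gamma\ne1$, is false for $\gamma=1$.

**Corollary 5.** *Let $\Sigma\subset S^{n-1}$ be a Lipschitz domain whose cone is critical, and let $\Omega$ be the part of the cone in the unit ball. Let $Y>0$ be the first Dirichlet eigenfunction of $\Sigma$, and put*
$$J(t)=\int_\Sigma Y\,\big(tY+\operatorname{dist}(\cdot,\partial\Sigma)^\alpha\big)^{-\gamma}.$$
*For fixed $\theta_0\in\Sigma$ and small $r$,*
$$u(r\theta_0)\approx r^\alpha T,\qquad\text{where } T=L\,J(T),\quad L=\log(1/r).$$
*In particular, let $n=3$ and let $\Sigma$ be a geodesic polygon with smallest angle $\vartheta$. Put*
$$\beta=\max\Big\{\frac1{1+\gamma},\ \frac{\gamma-1}{1+\gamma},\ \frac12-\frac{\vartheta}{\pi(1+\gamma)}\Big\},$$
*and let $m\in\{1,2,3\}$ be the number of entries attaining the maximum. Then*
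$$u(r\theta_0)\approx r^\alpha\big(L(\log L)^{m-1}\big)^\beta .$$

The first two exponents are those of [WZ]. The third is produced by the edges. It shows that (1.4) fails in some Lipschitz domain for every $\gamma>1$.

### 1.5 Method

For each $t$, the expression in braces in (1.3) is comparable to a supersolution. The substance of the theorem is that at each point one member of this one-parameter family is sharp.

Given $x$, we choose $t$ to be a large multiple of $u(x)/h(x)$. Where $u\le th$, monotonicity of $g$ bounds $\sigma_t$ by the true right-hand side. We then prove a purely linear estimate, Proposition 8, which shows that the set $\{u>th\}$ contributes at most $Cu(x)$.

Its proof combines an annular decomposition, a weak-type form of Hardy's inequality, and a stopping-scale argument. The first two are familiar from Wiener's criterion and from Aikawa's work on minimal thinness (see [AE]). Annuli are also used in [WZ], together with explicit one-dimensional profiles that are not available here.

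## 2. Linear preliminaries

Radii are always finite and positive, and integrals are restricted to $\Omega$. In §§2–4, implicit constants depend only on $\Omega,x_0,\gamma,b,\Lambda$ unless stated otherwise. Put
$$V(x,r)=r^{n-2}H(x,r)^2,\qquad k(x,y)=\frac1{V\big(x,|x-y|+\delta(x)\big)} .$$
We use the following standard facts. For (L1), (L3) and (L5), see [JK], and [KT] in the unbounded case.

**(L1) Harnack and Carleson estimates.** We have $H(x,2r)\lesssim H(x,r)$ for $x\in\overline\Omega$, and $H(x,\delta(x))\lesssim h(x)$ for $x\in\Omega$.

Hence $H(x,r)\approx H(y,r)$ when $|x-y|\lesssim r$, and likewise for $V$. By the corkscrew condition, for $\delta(x)\le r\le D$ there is a ball $Q(x,r)\subset\Omega\cap B(x,r)$ of radius $\approx r$ on which $\delta\approx r$. On this ball $h\approx H(x,r)$.

**(L2) Green function.** We have $G(x,y)\gtrsim h(x)h(y)k(x,y)$ for all $x,y\in\Omega$. The reverse inequality holds if $|x-y|\ge\delta(x)/4$. Also,
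$$\int_{B(x,\delta(x)/2)}G(x,y)\,dy\approx\delta(x)^2 .$$

This is the estimate of Bogdan [B] and Hansen [Ha]. It follows from the fact that $G(x,y)\approx r^{2-n}$ when $\delta(x)\approx\delta(y)\approx|x-y|\approx r$, by applying the scale-invariant boundary Harnack principle to $G/h$ in each variable. This derivation also covers $n=2$ and unbounded $\Omega$.

**(L3) Harmonic measure.** Let $\omega$ be harmonic measure with pole $x_0$, or with pole at infinity in the unbounded case. Then $\omega(B(\xi,r))\approx r^{n-2}H(\xi,r)$ for $\xi\in\partial\Omega$ and $r\le D$. The upper bound therefore holds for all $r$.

**(L4) Hardy's inequality** [An]. We have $\int\varphi^2\delta^{-2}\le C_H\int|\nabla\varphi|^2$ for $\varphi\in C_c^\infty(\Omega)$.

**(L5) Boundary Harnack principle.** Let $e$ be harmonic in $\Omega\cap B(\xi,r)$ and vanish continuously on $\partial\Omega\cap B(\xi,r)$, where $\xi\in\partial\Omega$. Then $e/h$ has a finite limit at $\xi$. The limit is positive if $e>0$.

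The hypotheses on $g$ give, for $\lambda\ge1$,
$$\lambda^{-\gamma}g(s)\le g(\lambda s)\le g(s),\qquad \lambda^{\frac{2-b}{1+\gamma}}\psi(r)\le\psi(\lambda r)\le\lambda^{2-b}\psi(r). \tag{2.1}$$
Put
$$q=\frac{\psi(\delta)}{\delta^{2}}=\delta^{-b}g(\psi(\delta)),\qquad \rho(x,r)=\frac{\psi(r)}{H(x,r)} .$$
Then $\sigma_t\le q$ for all $t$. The function $\rho(x,\cdot)$ is continuous and varies by a bounded factor on each interval $[r,2r]$.

On each ball $B(x,\delta(x)/2)$, the function $\sigma_t$ varies by a bounded factor, uniformly in $t$. So (L2) gives
$$W_t(x)\approx\int k(x,y)h(y)\sigma_t(y)\,dy\qquad(x\in\overline\Omega,\ t>0). \tag{2.2}$$

**Lemma 6.** *Let $r\ge\delta(x)$.*

*(a) For $x\in\overline\Omega$, $\ \int_{B(x,r)}hq\lesssim\psi(r)\,r^{n-2}H(x,r)$.*

*(b) For $x\in\Omega$, $\ \int_{B(x,r)}G(x,y)q(y)\,dy\lesssim\psi(r)$.*

*(c) If $0\le\varphi\le Aq$ for a constant $A$, and $G\varphi\not\equiv\infty$, then $G\varphi$ is continuous in $\Omega$ and vanishes continuously on $\partial\Omega$.*

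*Proof.* (a) Split $\Omega\cap B(x,r)$ into the layers $\{s/2<\delta\le s\}$, where $s=2^{1-i}r$ and $i\ge0$. For $y$ in such a layer, apply (L1) and (L3) at a nearest boundary point. This gives $h(y)\lesssim s^{2-n}\omega(B(y,2s))$. By Fubini's theorem, the layer contributes at most a constant times
$$\psi(s)s^{-n}\int_{B(x,r)}\omega(B(y,2s))\,dy\lesssim\psi(s)\,\omega(B(x,5r))\lesssim\psi(s)\,r^{n-2}H(x,r).$$
Sum over $s$ using (2.1).

(b) Let $d=\delta(x)$. The ball $B(x,d/2)$ contributes $\lesssim\psi(d)$. For $s=2^jd$ with $j\ge0$, (L2) and (a) show that the shell $s/2\le|y-x|<s$ contributes $\lesssim h(x)\psi(s)/H(x,s)\le\psi(s)$. Sum over $s<2r$.

(c) Continuity in $\Omega$ holds because $\varphi$ is locally bounded. Fix $x_1\in\Omega$, $\xi\in\partial\Omega$ and $\varepsilon>0$. For $|x-\xi|<\varepsilon\le|x-y|$, (L1) gives $k(x,y)\le C'k(x_1,y)$, with $C'$ independent of $x,y$. By (b) and (L2),
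$$G\varphi(x)\le CA\,\psi(\varepsilon)+C''h(x)\,G\varphi(x_1).$$
Let $x\to\xi$, and then $\varepsilon\to0$. ∎

**Lemma 7.** *For every positive measure $\mu$ on $\Omega$ and every $\tau>0$,*
$$\tau\int_{\{G\mu>\tau h\}}\frac{h^2}{\delta^2}\le4C_H\int h\,d\mu .$$

*Proof.* Let $\varphi\ge0$ be bounded with compact support. Let $p$ be its Green potential in a smooth domain $\Omega'\Subset\Omega$ containing the support. Then
$$\int p\varphi=\int|\nabla p|^2\ge C_H^{-1}\int p^2\delta^{-2}.$$
The Cauchy–Schwarz inequality and exhaustion of $\Omega$ give
$$\int\varphi\,G\varphi\le C_H\int\varphi^2\delta^2 .$$

Let $d\nu=h^2\delta^{-2}dy$, and let $Z$ be a compact subset of $\{G\mu>\tau h\}$. For $\varphi=h\delta^{-2}1_Z$, the last inequality reads $\int_Z(G\varphi/h)\,d\nu\le C_H\nu(Z)$. So the compact set $Z'=Z\cap\{G\varphi\le2C_Hh\}$ has $\nu(Z')\ge\nu(Z)/2$.

The continuous potential $G(\varphi1_{Z'})$ is at most $2C_Hh$ on $Z'$. Since $h$ is superharmonic, the domination principle extends this bound to $\Omega$. Therefore
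$$\tfrac12\tau\,\nu(Z)\le\int_{Z'}\varphi\,G\mu=\int G(\varphi1_{Z'})\,d\mu\le2C_H\int h\,d\mu .$$
Take the supremum over $Z$. ∎

## 3. The key estimate

**Proposition 8.** *There is a constant $M$ with the following property. Let $v=G\mu$ be a Green potential with $v\ge\psi(\delta)$ in $\Omega$. Let $x\in\Omega$, and suppose $\tau=v(x)/h(x)<\infty$. Then*
$$\rho(x,r)\lesssim\tau\qquad(\delta(x)\le r\le D), \tag{3.1}$$
*and*
$$\int_{\{v>M\tau h\}}G(x,y)\,q(y)\,dy\lesssim v(x). \tag{3.2}$$

*Proof.* Write $d=\delta(x)$.

**Step 1: proof of (3.1).** Let $z$ be the centre of $Q(x,r)$, and let $B=B(z,\delta(z)/2)$. Then $v\gtrsim\psi(r)$ on $\overline B$. If $x\in B$, (3.1) follows because $h(x)\le H(x,r)$.

Otherwise, note that $G(\cdot,z)\lesssim r^{2-n}$ on $\partial B$. The maximum principle and (L2) give
$$v(x)\gtrsim\psi(r)r^{n-2}G(x,z)\gtrsim h(x)\rho(x,r).$$

**Step 2: choice of $M$.** We find $M$ such that $E=\{v>M\tau h\}$ satisfies
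$$\int_{E\setminus B(x,d)}G(x,y)\frac{\tau h(y)}{\delta(y)^2}\,dy\lesssim v(x). \tag{3.3}$$
Let $A_j=\{y\in\Omega:2^jd\le|y-x|<2^{j+1}d\}$. For $j\ge0$, let $\mu_j$ be the restriction of $\mu$ to $A_{j-1}\cup A_j\cup A_{j+1}$.

Suppose that $j\ge0$, $y\in A_j$, and $z$ lies outside these three annuli. Then
$$|y-z|\ge\tfrac12\max\{|x-y|,|x-z|\}.$$
Since $d\le|x-y|$, both $\delta(y)$ and $|x-z|+d$ are at most $4|y-z|$. By (L1) and (L2),
$$\frac{G(y,z)}{h(y)}\lesssim\frac{h(z)}{V(y,|y-z|)}\lesssim\frac{h(z)}{V(x,|x-z|+d)}\lesssim\frac{G(x,z)}{h(x)} .$$
Integrating in $z$ gives $v\le C_1\tau h+G\mu_j$ on $A_j$.

Set $M=C_1+1$. Then $E\cap A_j\subset\{G\mu_j>\tau h\}$. By Lemma 7 and (L2),
$$\int_{E\cap A_j}G(x,y)\frac{\tau h}{\delta^2}\,dy\lesssim\frac{h(x)}{V(x,2^jd)}\,\tau\int_{E\cap A_j}\frac{h^2}{\delta^2}\lesssim\frac{h(x)}{V(x,2^jd)}\int h\,d\mu_j\lesssim G\mu_j(x).$$
Since $\sum_j\mu_j\le3\mu$, summation proves (3.3).

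**Step 3: the region where $q$ is much larger than $\tau h/\delta^2$.** For a large constant $N$, to be fixed below, put
$$F=\{y\in\Omega:\ |y-x|\ge2d,\ \ \rho(y,\delta(y))>N\tau\}.$$
The ball $B(x,2d)$ contributes $\lesssim\psi(d)\le v(x)$ to (3.2), by Lemma 6(b). Outside $F\cup B(x,2d)$ we have $q\lesssim N\tau h\delta^{-2}$, so (3.3) controls that part of $E$. It remains to estimate the integral over $F$.

Let $y\in F$ and $R=|x-y|$, so that $\delta(y)\le2R$. For $R/8\le s\le2R$, Step 1 gives $\rho(y,s)\approx\rho(x,R)\lesssim\tau$. If $N$ is large, it follows that $\delta(y)<R/8$. By continuity, there is then $s\in(\delta(y),R/8)$ with
$$\rho(y,s)=N\tau .$$
Every $z\in Q(y,s)$ satisfies
$$|y-z|<s\approx\delta(z),\qquad |z-x|\ge d,\qquad k(x,z)\approx k(x,y),\qquad \psi(\delta(z))\approx N\tau h(z),$$
with constants independent of $N$.

Fix $N$ so large that the last relation implies $\psi(\delta(z))>M\tau h(z)$. Since $v\ge\psi(\delta)$, we obtain, for a constant $C_2$,
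$$Q(y,s)\subset S:=\{z\in E\setminus B(x,d):\ \psi(\delta(z))\le C_2\tau h(z)\}.$$
Averaging over $Q(y,s)$ shows that, for a constant $C_3\ge1$ and all $y\in F$,
$$k(x,y)\lesssim\int_S k(x,z)\,\delta(z)^{-n}\,1_{\{|y-z|<C_3\delta(z)\}}\,dz .$$

Multiply by $h(x)h(y)q(y)$ and integrate over $y\in F$. By Lemma 6(a) and (L1),
$$\delta(z)^{-n}\int_{B(z,C_3\delta(z))}hq\lesssim h(z)q(z).$$
Using (L2), the definition of $S$, and (3.3), we conclude that
$$\int_FG(x,y)q(y)\,dy\lesssim\int_SG(x,z)q(z)\,dz\lesssim\int_SG(x,z)\frac{\tau h(z)}{\delta(z)^2}\,dz\lesssim v(x).\qquad∎$$

## 4. Proof of Theorem 1

If $w$ is a subsolution and $v$ is a supersolution, then $(w-v)^+$ is subharmonic, because $g$ is nonincreasing. We refer to this as comparison. The next two lemmas are of a standard type; compare [GLZ1, GLZ2].

**Lemma 9.** *There is $c_0>0$ such that every supersolution $v$ in $B(x,\delta(x))$ satisfies $v(x)\ge c_0\psi(\delta(x))$.*

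*Proof.* Let $d=\delta(x)$, and put $w(y)=c_0\psi(d)(1-4|y-x|^2/d^2)$ on $B(x,d/2)$. If $c_0\le1$ is small enough, then
$$-\Delta w=8nc_0\,d^{-b}g(\psi(d))\le f\,g(\psi(d)).$$
On $\{v<w\}$ the right side is at most $fg(v)$. By the maximum principle this set is empty. ∎

**Lemma 10.** *Suppose (1.2) has a supersolution in $\Omega$. Then for every $a\ge0$ there is exactly one positive continuous function $u_a$ with $u_a=ah+G(fg(u_a))$. The function $u_0$ lies below every supersolution, and $\max\{u_0,ah\}\le u_a\le u_0+ah$.*

*Proof.* Exhaust $\Omega$ by increasing smooth domains $\Omega_j\Subset\Omega$. By Schauder's fixed point theorem there is $w_j>0$ with
$$-\Delta w_j=f\,g(ah+1/j+w_j)\ \text{ in }\Omega_j,\qquad w_j=0\ \text{ on }\partial\Omega_j .$$
By comparison, $w_j$ increases with $j$ and lies below every supersolution of (1.2). By interior estimates, the limit $w^{(a)}$ is continuous and solves $-\Delta w=fg(ah+w)$. In particular, $u_0=w^{(0)}$ is a solution lying below every supersolution.

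Write the Riesz decomposition $u_0=p+e$, where $p=G(fg(u_0))$ and $e\ge0$ is harmonic. The function $\bar u=2^\gamma p+e/2$ satisfies $\bar u\ge u_0/2$. By (2.1),
$$-\Delta\bar u=2^\gamma fg(u_0)\ge fg(u_0/2)\ge fg(\bar u).$$
Hence $u_0\le\bar u$, that is, $e/2\le(2^\gamma-1)p$. A nonnegative subharmonic function below a potential vanishes, so $e=0$.

Since $w^{(a)}\le u_0$, the function $w^{(a)}$ is also a potential. Thus $u_a=ah+w^{(a)}$ solves the integral equation. It is a supersolution, so $u_a\ge u_0$.

If $u_a'$ is another solution of the integral equation, then $|u_a-u_a'|$ is subharmonic and lies below a potential. So it vanishes. ∎

**Sufficiency in (a), and the upper bound for $u$.** Suppose $W(x)<\infty$ for some $x\in\Omega$. For bounded $\Omega$ this holds by Lemma 6(b). By (2.1) and Lemma 6(c), each $G\sigma_t$ is continuous and vanishes on $\partial\Omega$.

If $th(y)\le\psi(\delta(y))$, then $\sigma_t\gtrsim q$ on $B(y,\delta(y)/2)$, and so $G\sigma_t(y)\gtrsim\psi(\delta(y))$. Hence there is $C_0\ge\Lambda$, independent of $t$, such that
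$$\bar u_t:=2th+C_0G\sigma_t\ge th+\psi(\delta)\quad\text{in }\Omega .$$
It follows that $-\Delta\bar u_t\ge C_0\sigma_t\ge fg(\bar u_t)$.

Lemma 10 now gives a least solution $u=u_0$, and $u\le\bar u_t$ for all $t$. So $u$ vanishes on $\partial\Omega$, and the first inequality of (1.3) holds.

**Necessity in (a), and the lower bound for $u$.** Suppose (1.2) has a solution. By Lemmas 9 and 10, the least solution satisfies $u=G(fg(u))\ge c_0\psi(\delta)$.

Fix $x\in\Omega$ and put $t=Mu(x)/h(x)$. On $\{u\le th\}$ we have $\sigma_t\le\Lambda fg(u)$. On $\{u>th\}$ we use $\sigma_t\le q$ and apply Proposition 8 to $v=u/c_0$. This gives
$$G\sigma_t(x)\le\Lambda u(x)+\int_{\{u>th\}}G(x,y)q(y)\,dy\lesssim u(x). \tag{4.1}$$
Since $th(x)=Mu(x)$, the second inequality of (1.3) follows. By (2.1), we also get $W(x)<\infty$.

**Part (c).** Let $v$ be a solution vanishing on $\partial\Omega$. In its Riesz decomposition $v=G(fg(v))+e$, the harmonic part satisfies $0\le e\le v$. So $e$ vanishes on $\partial\Omega$. Thus $e=0$ if $\Omega$ is bounded, and $e=ah$ for some $a\ge0$ otherwise. By Lemma 10, $v=u$ or $v=u_a$, respectively.

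Conversely, if $\Omega$ is unbounded, then $h$ is harmonic and each $u_a$ solves (1.2). It vanishes on $\partial\Omega$ because $u_a\le u+ah$. ∎

## 5. Proof of Theorem 2

In this section constants may depend on the solutions and on $\xi$. Write $K\varphi(x)=\int K(x,y)\varphi(y)\,dy$. By Fatou's lemma, $K\varphi$ is lower semicontinuous at boundary points whenever $\varphi\ge0$.

**Reduction to a potential.** Let $v$ be a local solution. Near $\xi$ it dominates its harmonic replacement, so (L5) and Lemma 9 give
$$v\gtrsim h+\psi(\delta)\quad\text{in }\Omega\cap B,$$
for a small ball $B$ centred at $\xi$. For $u$, this bound holds throughout $\Omega$, by compactness.

The function $|v-u|$ is subharmonic and vanishes on the boundary near $\xi$. Comparing it with its harmonic replacement and using (L5), we get
$$|v-u|\lesssim h\quad\text{near }\xi. \tag{5.1}$$
Since $u,v\gtrsim h$, it follows that $v\approx u$ near $\xi$.

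Put $\varphi_v=fg(v)1_B$. Then $\varphi_v\lesssim\sigma_1\le q$. The function $v-G\varphi_v$ is harmonic in $\Omega\cap B$. By Lemma 6, it vanishes on $\partial\Omega\cap B$. By (L5),
$$v/h-K\varphi_v\ \text{ has a finite limit at }\xi. \tag{5.2}$$

**(a)** By lower semicontinuity, $W(x)\to\infty$ as $x\to\xi$. By (2.1), $W_t\ge\max(1,t)^{-\gamma}W$. Theorem 1 therefore gives $u/h\gtrsim W^{1/(1+\gamma)}$ wherever $W\ge1$. So $u/h\to\infty$, and (5.1) gives $v/u\to1$ for every local solution $v$.

**(b)** We claim that
$$0\le\varphi\lesssim\sigma_1\quad\Longrightarrow\quad K\varphi(x)\to K\varphi(\xi)\ \text{ as }x\to\xi\text{ nontangentially}. \tag{5.3}$$
Fix $A\ge1$, let $|x-\xi|\le A\delta(x)$, and put $B_x=B(x,\delta(x)/2)$. Then $|\xi-y|\le A(|x-y|+\delta(x))$ for all $y$. So (L1) and (L2) give $K(x,y)\lesssim K(\xi,y)$ for $y\notin B_x$. Dominated convergence handles this part of the integral. For the remaining part, (L2) gives
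$$\int_{B_x}K(x,y)\sigma_1(y)\,dy\approx\int_{B_x}K(\xi,y)\sigma_1(y)\,dy.$$
This tends to $0$ because $W(\xi)<\infty$. So (5.3) holds.

By (5.2) and (5.3), $v/h$ has a finite nontangential limit $\ell(v)$. It is positive because $v\gtrsim h$. The functions $u_a$ of Lemma 10 are local solutions, since $h$ is harmonic near $\partial\Omega$. They satisfy $\ell(u_a)\ge a$.

**(c)** If $W(\xi)=\infty$, both conditions hold by the proof of (a). So let $W(\xi)<\infty$.

Suppose $W(x)\to W(\xi)$. By Scheffé's lemma, $K(x,\cdot)\to K(\xi,\cdot)$ in $L^1(\sigma_1\,dy)$. By (5.2), $v/h\to\ell(v)>0$ for every local solution $v$. Hence every quotient has a limit.

Conversely, fix $a>\ell(u)$ and suppose that $u_a/u$ has a limit at $\xi$. This limit must be $\ell(u_a)/\ell(u)>1$. We have
$$\frac{u_a-u}{h}=a-K\varphi,\qquad\text{where}\quad 0\le\varphi=f\big(g(u)-g(u_a)\big)\lesssim\sigma_1 .$$
Lower semicontinuity and (5.3) give $\limsup_{x\to\xi}(u_a-u)/h\le\ell(u_a)-\ell(u)$. Dividing by $u_a/u-1$, we obtain
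$$\limsup_{x\to\xi}\,u/h\le\ell(u).$$

Now $u/h=K(fg(u))$, and $\ell(u)=K(fg(u))(\xi)$ by (5.3). Lower semicontinuity therefore gives $u/h\to\ell(u)$. By Scheffé's lemma, $K(x,\cdot)\to K(\xi,\cdot)$ in $L^1(fg(u)\,dy)$.

In a small ball $B'$ about $\xi$ we now have $u\lesssim h$, and hence $\sigma_1\lesssim fg(u)$. So $K(\sigma_11_{B'})(x)\to K(\sigma_11_{B'})(\xi)$.

For $y\notin B'$ and $x$ close to $\xi$, we have $K(x,y)\lesssim h(y)$. Also $h\sigma_1$ is integrable by Lemma 6(a). Dominated convergence applies to this part, and we conclude that $W(x)\to W(\xi)$. ∎

## 6. The model case

In this section $\sigma_t=(th+\delta^\alpha)^{-\gamma}$ and $I(x)=\int_{\delta(x)}^D\rho(x,r)^{1+\gamma}\,dr/r$.

### 6.1 Proof of Corollary 3

Fix $x\in\overline\Omega$ and write $\rho=\rho(x,r)$. The balls $Q(x,r)$ with dyadic $r$ have bounded overlap. Restricting (2.2) to them gives
$$W_t(x)\gtrsim\int_{\delta(x)}^D\frac{\rho^{1+\gamma}}{(t+\rho)^\gamma}\,\frac{dr}r. \tag{6.1}$$

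For an upper bound, put $l=|x-y|+\delta(x)$. Then $k(x,y)\approx\int_l^{2l}V(x,r)^{-1}\,dr/r$ and $2l\le D$. By (2.2) and Fubini's theorem,
$$W_t(x)\lesssim\int_{\delta(x)}^D\frac1{V(x,r)}\Big(\int_{B(x,r)}h\sigma_t\Big)\frac{dr}r .$$
The inner integral is bounded by Lemma 6(a). If $\gamma\le1$, we may instead use $h\sigma_t\le t^{-\gamma}H(x,r)^{1-\gamma}$ on $B(x,r)$. These two bounds give
$$W_t(x)\lesssim\int_{\delta(x)}^D\rho\,\frac{dr}r\quad(\gamma>0),\qquad\qquad W_t(x)\lesssim t^{-\gamma}I(x)\quad(\gamma\le1). \tag{6.2}$$

**(a)** Take $t=Mu(x)/h(x)$. Then $W_t(x)\lesssim t$ by (4.1), and $\rho\lesssim t$ by (3.1). So (6.1) gives $t^{1+\gamma}\gtrsim I(x)$, which is the lower bound. If $\gamma\le1$, use (6.2) and take $t=I(x)^{1/(1+\gamma)}$ in (1.3) to get the upper bound.

**(b)** If $I(x)<\infty$, then $W(x)<\infty$ by (6.2). Conversely, let $W(x)<\infty$, with any $\gamma>0$. Recall that $\rho$ varies by a bounded factor on dyadic intervals. So (6.1) forces $\rho\to0$ at each improper endpoint of the integral. Thus $\rho$ is bounded, and (6.1) gives $I(x)<\infty$.

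**(c)** The stated condition gives $\rho(x,r)\lesssim(\delta(x)/r)^\varepsilon\rho(x,\delta(x))$. By (6.2), $hW_t\lesssim\delta^\alpha$ uniformly in $t$. Letting $t\to0$ in (1.3) gives $u\lesssim\delta^\alpha$. Lemma 9 gives the reverse inequality.

Conversely, suppose $u\lesssim\delta^\alpha$. Put $i(s)=\int_s^D\rho(\xi,r)^{1+\gamma}\,dr/r$. Applying the lower bound in (a) at a point of $Q(\xi,s)$ gives
$$i(s)\le C\rho(\xi,s)^{1+\gamma}=-Cs\,i'(s).$$
So $s^{1/C}i(s)$ is nonincreasing. For $s\le r\le D/2$ we obtain
$$\rho(\xi,s)^{1+\gamma}\gtrsim i(s)\ge(r/s)^{1/C}i(r)\gtrsim(r/s)^{1/C}\rho(\xi,r)^{1+\gamma}.$$
This is the stated condition. ∎

### 6.2 Proof of Corollary 4

If $W(\xi)<\infty$, then $\rho(\xi,r)\to0$ as $r\to0$, as shown above. By (L3),
$$\omega(B(\xi,r))/r^{n-2+\alpha}\to\infty .$$
Since $\omega$ is finite, the set of such points has zero $\mathcal H^{n-2+\alpha}$ measure, by the standard density theorem [M, Theorem 6.9].

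If $\gamma\ge1$, this set is $\mathcal H^{n-1}$-null. Every surface ball has positive $\mathcal H^{n-1}$ measure, because it separates an interior corkscrew ball from an exterior one. So the points where $W=\infty$ are dense in $\partial\Omega$. By lower semicontinuity, $\limsup_{\Omega\ni x\to\xi}W(x)=\infty$ at every boundary point. The condition in Theorem 2(c) therefore holds exactly when $W(\xi)=\infty$. ∎

### 6.3 Three examples

**A re-entrant corner.** Let $\Omega=\{x_2>-|x_1|\}\cap B(0,1)\subset\mathbb R^2$ and $1<\gamma<2$. Then $H(0,r)\approx r^{2/3}$ and $\alpha>2/3$. By (6.2), $W(0)<\infty$. By Corollary 4, some quotient of solutions is discontinuous at $0$. This confirms the guess at the end of [GLZ1].

**A $C^1$ boundary with $\gamma=1$.** This case was left open after Theorem 1.7 of [GLZ1]. Fix $\eta\in\mathbb R$, and let $\Omega$ be the image of a small half-disc $\{\operatorname{Re}z>0,\ |z|<\varepsilon\}$ under
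$$\Phi(z)=z\,(\log(1/z))^{-\eta}.$$
We have $\arg\Phi'(z)\to0$ as $z\to0$. So for small $\varepsilon$ the map $\Phi$ is injective, $\Omega$ is Lipschitz, and $\partial\Omega$ is $C^1$ near $0$.

By conformal invariance, $h\circ\Phi\approx\operatorname{Re}z$ near $0$. Hence $H(0,r)\approx r(\log(1/r))^\eta$, and $I(0)<\infty$ exactly when $\eta>1/2$. By Corollaries 3(b) and 4, all quotients have a limit at $0$ if and only if $\eta\le1/2$.

**Existence is not determined by the cone at infinity.** For large $R$, the map $\Phi(z)=z(\log z)^{-\eta}$ takes $\{\operatorname{Re}z>R\}$ onto a Lipschitz epigraph whose slope tends to $0$ at infinity. Here $h\circ\Phi=\operatorname{Re}z-R$, so $H(x,r)\approx r(\log r)^\eta$ as $r\to\infty$.

By Theorem 1(a) and Corollary 3(b), the equation $-\Delta u=1/u$ has a positive solution in this domain if and only if $\eta>1/2$. In the half-plane it has none.

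### 6.4 Proof of Corollary 5

Write $d_\Sigma=\operatorname{dist}(\cdot,\partial\Sigma)$. For $y=s\theta\in\Omega$ with $s<1/2$, we have $\delta(y)\approx s\,d_\Sigma(\theta)$. By the boundary Harnack principle, $h(y)\approx s^\alpha Y(\theta)$. For $x=r\theta_0$,
$$k(x,y)\approx(r+|y|)^{2-n-2\alpha}.$$
Since $\alpha\gamma=2-\alpha$, the part of (2.2) over $|y|<1/2$ is comparable to
$$J(t)\int_0^{1/2}\frac{s^{n-3+2\alpha}}{(r+s)^{n-2+2\alpha}}\,ds\approx L\,J(t).$$
The remaining part is bounded uniformly in $t$ and $r$, by Lemma 6(a).

The function $J$ is finite, continuous and decreasing. So $\inf_t\{t+LJ(t)\}$ lies between $T$ and $2T$. Also $T\gtrsim1$ for $L\ge1$. Theorem 1 now gives $u(x)\approx r^\alpha T$.

**Smooth parts of $\partial\Sigma$.** Near a $C^{1,1}$ part of $\partial\Sigma$ we have $Y\approx d_\Sigma$. Its contribution to $J$ is comparable to
$$J_0(t)=\int_0^1s\,(ts+s^\alpha)^{-\gamma}\,ds .$$
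For $t\le2$ we have $J_0\approx1$. For $t\ge2$, splitting the integral at $ts=s^\alpha$ when $\gamma>1$ gives
$$J_0(t)\approx\begin{cases}t^{-\gamma},&\gamma<2,\\ t^{-2}\log t,&\gamma=2,\\ t^{-2/(\gamma-1)},&\gamma>2.\end{cases}$$
For $C^{1,1}$ cross-sections, this recovers the three rates of [WZ].

**Vertices of $\Sigma$.** Let $n=3$, and consider a vertex of $\Sigma$ with angle $\vartheta'$. Put $\kappa=\pi/\vartheta'$. Let $\varrho$ be the distance to the vertex, and write $d_\Sigma=\varrho s$.

Apply the boundary Harnack principle along the corresponding edge of the cone, comparing with the harmonic function of a planar sector of angle $\vartheta'$. This gives $Y\approx\varrho^\kappa s$. So the contribution of the vertex to $J$ is comparable to
$$\int_0^1\varrho^{\kappa+\alpha-1}J_0(t\varrho^{\kappa-\alpha})\,d\varrho .$$
If $\kappa\le\alpha$, this is $\lesssim J_0(t)$. If $\kappa>\alpha$, it is a constant multiple of
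$$t^{-p}\int_0^t\tau^{p-1}J_0(\tau)\,d\tau,\qquad p=\frac{\kappa+\alpha}{\kappa-\alpha}.$$
Note that
$$\frac1{1+p}=\frac12-\frac{\vartheta'}{\pi(1+\gamma)} .$$

Insert the three forms of $J_0$ and add the contributions of the sides and vertices. Among the vertices, the smallest angle dominates. Each coincidence among the dominant exponents produces one logarithm. Thus
$$J(t)\approx t^{1-1/\beta}(\log t)^{m-1}\qquad(t\ge2).$$
Solving $T=LJ(T)$ gives $T\approx\big(L(\log L)^{m-1}\big)^\beta$. ∎

**Sharpness of the range $\gamma\le1$ in (1.4).** Critical polygons with any sufficiently small angle $\vartheta$ exist for every $\gamma$. Take a regular geodesic triangle around the north pole, with vertices at distance $s\in(0,\pi)$ from it. Attach a small symmetric spike of angle $\vartheta$ to the middle of one side, depending continuously on $s$. The first eigenvalue is continuous in $s$. It tends to $\infty$ as $s\to0$ and to $0$ as $s\to\pi$, so some $s$ gives a critical cone.

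If $\gamma>1$ and $\vartheta<\pi(\gamma-1)/2$, then $\beta>1/(1+\gamma)$. On the other hand, $I(r\theta_0)\approx L$. So (1.4) fails in this Lipschitz domain.
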